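\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\title{\bfseries The non-local Liouville heat flow:\\Type I blow-up and space-time profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the blow-up rate of the equation
$u_t=\Delta u+\lambda e^u/\int_\Omega e^u$ with Dirichlet data on a smooth
bounded planar domain. We treat arbitrary domains and initial data when
$8\pi<\lambda<16\pi$, and radial solutions for every $\lambda>8\pi$.

First, every finite time singularity is of type I: the maximum of the
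density $\lambda e^u/\int_\Omega e^u$ is comparable to $(T-t)^{-1}$.
Second, the whole mass collapses at one interior point on the scale
$\sqrt{T-t}$, the normalizing integral grows between two explicit powers of
$(T-t)^{-1}$, and this integral determines the space-time profile up to a
bounded error. Finally, global solutions are bounded, and data of low energy
blow up in finite time.

The proofs use no comparison principle and no monotonicity formula in
similarity variables. They rest on a two-sided bound for the energy lost
when the solution is smoothed by the heat semigroup.
\end{abstract}

\noindent\textbf{Keywords.} Mean field equation; non-local heat equation;
type I blow-up; chemotactic collapse.

\noindent\textbf{2020 Mathematics Subject Classification.} 35K58, 35B44, 92C17.

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and $\lambda>0$. We consider
\begin{equation}\label{eq:flow}
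\partial_tu=\Delta u+\mu\ \text{ in }\Omega\times(0,T),\qquad
u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0,
\end{equation}
where $u_0\in H^1_0(\Omega)\cap C(\overline\Omega)$ and
\[
\mu(x,t):=\frac{\lambda e^{u(x,t)}}{Z(t)},\qquad Z(t):=\int_\Omega e^{u(x,t)}\,dx.
\]
Here $T\in(0,\infty]$ is the maximal time of the classical solution, so
$u$ is unbounded if $T<\infty$. We work under one of two hypotheses:
\begin{enumerate}[label=(H\arabic*)]
\item $8\pi<\lambda<16\pi$;
\item $\lambda>8\pi$, $\Omega$ is a disk centered at $0$, and $u_0$ is radial.
\end{enumerate}
The density $\mu$ has mass $\lambda$ at all times. Equation \eqref{eq:flow}
is the $L^2$ gradient flow of the mean field functional:
\begin{equation}\label{eq:J}
J(u):=\frac12\int_\Omega|\nabla u|^2-\lambda\log\int_\Omega e^u,\qquad
\frac d{dt}J(u(t))=-D(t),\qquad D(t):=\int_\Omega u_t^2 .
\end{equation}

Problem \eqref{eq:flow} is the limit of the Keller--Segel system in which the
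cells equilibrate much faster than the chemical \cite{W97,KRZ}. It also
belongs to the family of non-local models studied by Bebernes and Lacey
\cite{BL}. Wolansky \cite{W97,W04} proved global existence for
$\lambda<8\pi$ and studied concentration above this value. Kavallaris and
Suzuki \cite{KS} showed that $Z$ diverges, in finite or infinite time, when
$\lambda$ lies beyond the range of the steady states. In the radial problem
with $\lambda>8\pi$ they proved finite time blow-up, with the mass
concentrating at the origin. To our knowledge, the rate and the profile of
this blow-up have not been determined, even for radial solutions.

Under parabolic scaling, $\mu$ behaves like an inverse time. We therefore say
that blow-up is of \emph{type I} if $(T-t)\|\mu(t)\|_\infty$ is bounded, and
of type II otherwise. Related problems suggest opposite answers. In the other
limit of the Keller--Segel system, where the chemical is the fast variable,
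planar collapse is of type II and follows a bubble of mass $8\pi$
\cite{HV,RS,CGMN}. For local heat equations, type I estimates are obtained
from the maximum principle \cite{FM}, from the weighted energy of Giga and
Kohn \cite{GK}, or from Liouville theorems; see \cite{QS}. None of these
tools applies directly to \eqref{eq:flow}. The factor $1/Z$ destroys
comparison and adds a term without sign to the weighted energy identity.
Moreover, the bubbles $\mu=8\delta^2(\delta^2+|x|^2)^{-2}$ are stationary
solutions of the limit problem at every scale $\delta$.

Our approach compares the solution with its regularization by the Dirichlet
heat semigroup $P_s$. We define the \emph{fine energy}
\begin{equation}\label{eq:E}
E(t,s):=J(u(t))-J(P_su(t)),\qquad 0\le s\le1,
\end{equation}
and prove that it is bounded for $s\le\min\{1,T-t\}$. A very negative value
would force blow-up before time $t+s$. A very large value signals a bubble
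of mass $8\pi$ far below the scale $\sqrt s$. Such a bubble cannot move, and
it shares the normalization $Z$ with the remaining mass $\lambda-8\pi$.
Under (H1) or (H2), the remaining mass cannot raise $Z$ fast enough to make
the bubble sharper relative to the parabolic scale.

Our first result gives the blow-up rate.

\begin{theorem}\label{thm:rate}
Assume (H1) or (H2), and let $T<\infty$. There is $C>0$ such that, for all
$t$ close to $T$,
\[
\frac{C^{-1}}{T-t}\le\|\mu(t)\|_\infty\le\frac C{T-t},\qquad
\|\nabla u(t)\|_\infty\le\frac C{\sqrt{T-t}}.
\]
\end{theorem}

The second result describes the singularity. Set
\begin{equation}\label{eq:exponents}
\alpha:=\frac{\lambda-4\pi-\sqrt{\lambda^2-8\pi\lambda}}{4\pi}\in(0,1),
\qquad \gamma:=\frac\lambda{4\pi}-1 .
\end{equation}

\begin{theorem}\label{thm:profile}
Assume (H1) or (H2), and let $T<\infty$. There exist $x_0\in\Omega$ and
$\beta,r_0,C>0$ such that the following hold for $T-r_0^2\le t\le t'<T$.
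\begin{enumerate}[label=\textup{(\roman*)}]
\item The normalizing integral satisfies
\[
C^{-1}\Big(\frac{T-t}{T-t'}\Big)^{\alpha}\le\frac{Z(t')}{Z(t)}
\le C\Big(\frac{T-t}{T-t'}\Big)^{\gamma}.
\]
\item For every $r>0$,
\[
\int_{\Omega\setminus B_r(x_0)}\mu(x,t)\,dx\le C\Big(\frac{T-t}{r^2}\Big)^\beta.
\]
\item Outside $B_{r_0}(x_0)$ we have $|u(x,t)|\le C$. Inside this disk,
\[
\Big|u(x,t)-\log\frac{Z(T-\varrho)}{\varrho}\Big|\le C,\qquad
\varrho:=T-t+|x-x_0|^2 .
\]
\end{enumerate}
\end{theorem}

Thus $x_0$ is the only blow-up point and $\mu(t)\rightharpoonup\lambda\delta_{x_0}$.
Combining (i) and (iii), we obtain near $(x_0,T)$
\[
(1+\alpha)\log\frac1\varrho-C\le u(x,t)\le\frac\lambda{4\pi}\log\frac1\varrho+C .
\]
So the density grows at the self-similar rate, while $u$ grows strictly faster
than the solution of $u'=e^u$. Both coefficients tend to $2$ as
$\lambda\downarrow8\pi$.

The same estimates show that the theorems apply to an open set of data in every domain.

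\begin{corollary}\label{cor:global}
Assume (H1). Every global solution is bounded, and there is
$J_*=J_*(\Omega,\lambda)\in\R$ such that $J(u_0)<J_*$ implies $T<\infty$.
If $\Omega$ is a disk, every solution blows up in finite time.
\end{corollary}

We do not decide whether non-radial blow-up is always of type I when
$\lambda\ge16\pi$. We also do not prove convergence to a self-similar
solution.

Several ingredients come from earlier work. The elliptic analysis relies on
Brezis and Merle \cite{BM} and on Li and Shafrir \cite{LS}. Applying Moser's
inequality on two separated regions is an idea of Chen and Li \cite{CL}.
Passing to the limit at times of controlled dissipation goes back to Struwe
\cite{St}. The deduction of finite time blow-up from an inequality between
energy and dissipation follows Winkler \cite{Wi}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the estimates that follow from the mass
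constraint alone. Section~\ref{sec:slow} describes the solution at times
of controlled dissipation. Section~\ref{sec:fine} bounds the fine energy,
and Section~\ref{sec:proofs} proves the main results. The appendix shows
that a limiting bubble cannot move.

\section{Preliminaries}\label{sec:prelim}

After a shift in time, $u$ is smooth on $\overline\Omega\times[0,T)$.
Constants $C,c>0$ may depend on $\Omega$, $\lambda$ and $u_0$. Functions on
$\Omega$ are extended by zero. By the maximum principle, $u\ge-C$ in $\Omega$, and
hence $Z\ge c$. We write $M(t):=\|\mu(t)\|_\infty$.

\subsection{Regularization by the heat semigroup}

The kernel of $P_s$ lies between $0$ and $\Gamma_s(x-y)$, where
$\Gamma_s(x):=(4\pi s)^{-1}e^{-|x|^2/4s}$. For all $s>0$ we have the standard bounds
\begin{equation}\label{eq:heat}
s^{1/2}\|P_s\|_{L^1\to L^2}+s^{3/2}\|\Delta P_s\|_{L^1\to L^2}
+s^2\|\Delta P_s\|_{L^1\to L^\infty}
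+s^{1/2}\|\nabla P_s\|_{L^\infty\to L^\infty}\le C;
\end{equation}
see \cite{QS}. For $0\le s\le1$, set
\[
u^s(t):=P_su(t),\qquad Z_s(t):=\int_\Omega e^{u^s(t)},\qquad F(t,s):=J(u^s(t)).
\]
Then $E(t,s)=J(u(t))-F(t,s)$ is continuous on $[0,T)\times[0,1]$ and
$E(t,0)=0$. For $t\le t'$ and $S=t'-t+s$, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
P_su(t')=P_Su(t)+\int_s^SP_\sigma\mu(t'+s-\sigma)\,d\sigma .
\end{equation}

\begin{lemma}\label{lem:linear}
Uniformly for $0\le t<T$ and $0<s\le1$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s\|\Delta u^s\|_\infty+\sqrt s\,\|\Delta u^s\|_2+\sqrt s\,\|\nabla u^s\|_\infty\le C$;
\item $u-u^s\ge-C$ and $\|u-u^s\|_2\le C\sqrt s$; in particular $Z\ge cZ_s$;
\item $e^{u^s}/Z_s\le C/s$;
\item the derivatives of $u^s(x,t)$, $\log Z_s(t)$ and $F(t,s)$ with respect
to $t$ and $s$ are bounded by $C/s$, and $|F(t,s)|\le C(1+|\log s|)$.
\end{enumerate}
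\end{lemma}

\begin{proof}
We have $u^s(t)=P_{t+s}u_0+\int_0^tP_{s+\sigma}\mu(t-\sigma)\,d\sigma$ and
$\|\mu\|_1=\lambda$. Integrating the bounds \eqref{eq:heat} gives (a).

The function $(P_\sigma-P_{\sigma+s})\mu$ is at least $-\lambda/(4\pi s)$,
and its modulus is at most $Cs\sigma^{-2}$. Using the first bound for
$\sigma\le s$ and the second for $\sigma>s$, we get $u-u^s\ge-C$. The $L^2$
bound follows from (a), since $u-u^s=-\int_0^s\Delta u^\sigma d\sigma$.

By (a), $u^s$ oscillates by at most $C$ on $\Omega\cap B_{\sqrt s}(x)$,
a set of area at least $cs$. This proves (c).

Finally, $\partial_su^s=\Delta u^s$ and $\partial_tu^s=\Delta u^s+P_s\mu$. Both are
$O(1/s)$ in $L^\infty$ and $O(1/\sqrt s)$ in $L^2$. For either derivative
$\partial$, we have $\partial F=-\int\Delta u^s\,\partial u^s-\lambda\,\partial\log Z_s$.
Since $F(t,1)$ is bounded by (a), assertion (d) follows.
\end{proof}

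Since $\|\nabla u^s\|_2\le\|\nabla u\|_2$,
\begin{equation}\label{eq:E-lower}
E(t,s)\ge-\lambda\log(Z/Z_s).
\end{equation}
Also $\|\nabla u\|_2^2-\|\nabla u^s\|_2^2=\int(\mu-u_t-\Delta u^s)(u-u^s)$.
Hence (a) and (b) give
\begin{equation}\label{eq:E-formula}
E(t,s)=\frac12\int_\Omega\mu\,(u-u^s)-\lambda\log\frac Z{Z_s}+O\big(1+\sqrt{sD(t)}\big).
\end{equation}
Under (H2), $\mu$ is radial. Enclosing a disk in a sector, and then writing
$\Gamma_\sigma$ as a superposition of indicators of disks, we obtain
\begin{equation}\label{eq:radial}
\int_{B_r(x)}\mu\le\frac{\lambda r}{|x|},\qquad
P_\sigma\mu(x)\le\frac C{|x|\sqrt\sigma}.
\end{equation}

\subsection{Energy of an increment}

Moser's inequality \cite{M} and symmetrization give
\begin{equation}\label{eq:moser}
\int_{\{h>0\}}e^h\le C\,|\{h>0\}|\exp\Big(\frac{\|\nabla h\|_2^2}{16\pi}\Big),
\qquad 0\le h\in H^1(\R^2).
\end{equation}

\begin{lemma}\label{lem:moser}
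Let $0\le f\in H^1(\R^2)$, and let $\omega$ be a probability density. If
$\|f\|_2^2\le AS$ and $\omega\le A/S$ for some $A,S>0$, then
\[
\log\int e^f\omega\le\frac{\|\nabla f\|_2^2}{16\pi}+C_A .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:moser} to $h=(f-1)_+$, and use $|\{f>1\}|\le AS$.
\end{proof}

\begin{lemma}\label{lem:increment}
Let $0\le t<t'<T$, $s\ge0$ and $S:=t'-t+s\le1$. Set
\[
\varphi:=u^s(t')-u^S(t),\qquad \omega:=\frac{e^{u^S(t)}}{Z_S(t)},\qquad
Y:=\log\int_\Omega e^\varphi\omega=\log\frac{Z_s(t')}{Z_S(t)} .
\]
Then $\varphi\ge0$, $Y\ge0$, $\|\varphi\|_1+\|\varphi\|_2^2\le CS$, $\omega\le C/S$, and
\begin{equation}\label{eq:increment}
F(t',s)-F(t,S)=\tfrac12\|\nabla\varphi\|_2^2-\lambda Y+O(1).
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi$ is the integral in \eqref{eq:duhamel}. The bounds
follow from \eqref{eq:heat} and Lemma~\ref{lem:linear}(c). The error in
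\eqref{eq:increment} equals $-\int\varphi\,\Delta u^S(t)$, which is bounded
by Lemma~\ref{lem:linear}(a).
\end{proof}

\section{Blow-up analysis at times of controlled dissipation}\label{sec:slow}

From now on we assume (H1) or (H2). In this section we consider sequences with
\begin{equation}\label{eq:slow}
t_k\in[0,T),\qquad s_k\downarrow0,\qquad \sup_ks_kD(t_k)<\infty .
\end{equation}
Set $b_k:=u(t_k)-u^{s_k}(t_k)$. For centers $x_k\in\Omega$, define
\[
\mu_k(y):=s_k\mu(x_k+\sqrt{s_k}\,y,t_k),\qquad
\widetilde b_k(y):=b_k(x_k+\sqrt{s_k}\,y),\qquad
\ell_k:=\log\frac{\lambda s_ke^{u^{s_k}(x_k,t_k)}}{Z(t_k)} .
\]
By Lemma~\ref{lem:linear}(a),
\begin{equation}\label{eq:level}
\log\mu_k(y)=\ell_k+\widetilde b_k(y)+O(|y|).
\end{equation}

\subsection{The local alternative}

We use the following result of \cite[Theorem 3]{BM} and \cite{LS}. Suppose that
$-\Delta\psi_k=V_ke^{\psi_k}$ in a disk $B$, that $V_k\ge0$ converges in
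$C(\overline B)$, and that $\int_Be^{\psi_k}\le C$. Then, along a
subsequence, one of two cases occurs. Either $\psi_k$ is locally bounded above, or
there is a finite nonempty set $\Sigma\subset B$ such that
$\psi_k\to-\infty$ locally uniformly in $B\setminus\Sigma$ and
$V_ke^{\psi_k}\rightharpoonup\sum_{p\in\Sigma}8\pi n_p\delta_p$ with integers $n_p\ge1$.

\begin{lemma}\label{lem:local}
Assume \eqref{eq:slow} and $B_{R\sqrt{s_k}}(x_k)\subset\Omega$. Along a
subsequence, $\widetilde b_k$ is locally bounded in $B_R\setminus\Sigma$
for a finite set $\Sigma$. If $\Sigma\ne\varnothing$, then $\ell_k\to-\infty$ and
$\mu_k\rightharpoonup\sum_{p\in\Sigma}8\pi n_p\delta_p$ in $B_R$, with integers $n_p\ge1$.
\end{lemma}

\begin{proof}
Let $g_k(y):=s_ku_t(x_k+\sqrt{s_k}\,y,t_k)$. Then
\[
-\Delta\log\mu_k=\mu_k-g_k,\qquad \|g_k\|_2^2\le s_kD(t_k)\le C .
\]
Solve $-\Delta z_k=g_k$ in $H^1_0(B_R)$. Since $z_k$ is bounded in $H^2$,
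a subsequence converges uniformly. Apply the quoted result to
$\psi_k=\log\mu_k+z_k$ and $V_k=e^{-z_k}$, with $\Sigma=\varnothing$ in the
first case. In both cases $\mu_k$ is locally bounded off $\Sigma$.

By Lemma~\ref{lem:linear}, $-\Delta\widetilde b_k=\mu_k-g_k+O(1)$ and
$\|\widetilde b_k\|_2\le C$. Thus $\widetilde b_k$ is locally bounded off
$\Sigma$. If $\Sigma\neq\varnothing$, then $\mu_k\to0$ off $\Sigma$, and
\eqref{eq:level} gives $\ell_k\to-\infty$.
\end{proof}

\subsection{At most one bubble}

\begin{lemma}\label{lem:one}
Assume \eqref{eq:slow}. Along a subsequence, one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $b_k\le C$ in $\Omega$.
\item There are $x_k$ with $\dist(x_k,\partial\Omega)/\sqrt{s_k}\to\infty$
such that $\ell_k\to-\infty$, $\mu_k\rightharpoonup8\pi\delta_0$ locally in $\R^2$, and
\[
\limsup_{k\to\infty}\ \sup\{b_k(x):|x-x_k|\ge r\sqrt{s_k}\}<\infty
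\qquad\text{for every }r>0 .
\]
Under (H2), one can take $x_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $b_k(x_k)\to\infty$ implies $d_k/\sqrt{s_k}\to\infty$,
where $d_k:=\dist(x_k,\partial\Omega)$. Suppose that $d_k\le C\sqrt{s_k}$
along a subsequence. By Lemma~\ref{lem:linear}(a), both $u^{s_k}(t_k)$ and
$u^{d_k^2}(t_k)$ are bounded on $B_{d_k}(x_k)$. In particular,
$u(x_k,t_k)\to\infty$. Apply Lemma~\ref{lem:local} with $d_k^2$ in place
of $s_k$ and with $R=1$. It gives $0\in\Sigma$, so $B:=B_{d_k/2}(x_k)$ carries
mass at least $8\pi-o(1)$. Under (H2), this contradicts \eqref{eq:radial}.

Under (H1), we must have $\Sigma=\{0\}$ and $n_0=1$. Hence
$u(t_k)\le C_0$ on $\partial B$ for some $C_0>0$, and the masses of $B$ and
$\Omega\setminus B$ tend to $8\pi$ and $\lambda-8\pi>0$. We apply
\eqref{eq:moser} to the restrictions of $(u-C_0)_+$ to these two sets:
\[
Z\le Cd_k^2\exp\Big(\frac1{16\pi}\int_B|\nabla u|^2\Big),\qquad
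Z\le C\exp\Big(\frac1{16\pi}\int_{\Omega\setminus B}|\nabla u|^2\Big).
\]
It follows that
\[
J(u(t_k))\ge(16\pi-\lambda)\log Z(t_k)+16\pi\log\frac1{d_k}-C\longrightarrow\infty,
\]
which contradicts \eqref{eq:J}. This proves the claim.

Now suppose that (I) fails, and choose a subsequence and points with
$b_k(x_k)\to\infty$. By the claim, Lemma~\ref{lem:local} applies for every
$R$, and $0\in\Sigma$. Under (H1), again $\Sigma=\{0\}$ and $n_0=1$.

Under (H2), \eqref{eq:radial} gives $|x_k|/\sqrt{s_k}\to0$. We may then take
$x_k=0$, and \eqref{eq:radial} gives $\Sigma=\{0\}$. Set
$m_k(r):=\int_{B_r}\mu_k$. Since $|\int_{B_r}g_k|\le Cr$, we have
$-2\pi r\,\partial_r\log\mu_k=m_k+O(r)$. Differentiating $2\pi r^2\mu_k$
and integrating from $0$, we obtain
\[
2\pi r^2\mu_k(r)=2m_k(r)-\frac{m_k(r)^2}{4\pi}+O(r).
\]
Letting $k\to\infty$ and then $r\to0$ gives $n_0=1$.

Finally, suppose that $b_k(x_k')\to\infty$ along a subsequence, with
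$|x_k'-x_k|\ge r\sqrt{s_k}$. By the claim and Lemma~\ref{lem:local}, a second
mass of at least $8\pi$ concentrates at $x_k'$. This is excluded by
$\lambda<16\pi$ under (H1), and by \eqref{eq:radial} under (H2).
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Under \eqref{eq:slow}, the ratio $Z(t_k)/Z_{s_k}(t_k)$ is bounded.
In case \textup{(I)}, $s_kM(t_k)$ and $E(t_k,s_k)$ are bounded.
In case \textup{(II)}, $E(t_k,s_k)\to+\infty$.
\end{proposition}

\begin{proof}
In case (I), the assertions follow from Lemma~\ref{lem:linear}(b), (c) and
\eqref{eq:E-formula}.

In case (II), the mass outside $B_{\sqrt{s_k}}(x_k)$ tends to
$\lambda-8\pi>0$. Since $b_k\le C$ there, this mass is at most $CZ_{s_k}/Z$.
Thus $Z/Z_{s_k}$ is bounded. For fixed $\Lambda>0$, \eqref{eq:level} shows
that $\mu_k\to0$ uniformly on $B_1\cap\{\widetilde b_k\le\Lambda\}$. As
$b_k\ge-C$, we get $\liminf\int\mu b_k\ge8\pi\Lambda-C$. Since $\Lambda$ is
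arbitrary, \eqref{eq:E-formula} gives $E\to\infty$.
\end{proof}

\begin{corollary}\label{cor:dissipation}
There is $C_1>0$ such that, for $0\le t<T$ and $0<s\le1$,
\[
E(t,s)\ge-C_1-C_1\log(1+sD(t)).
\]
\end{corollary}

\begin{proof}
We claim that $Z\le CZ_s$ whenever $sD\le1$. Otherwise there are $t_k,s_k$ with
$s_kD(t_k)\le1$ and $Z/Z_{s_k}\to\infty$. By Lemma~\ref{lem:linear}(d),
this remains true for $\varepsilon_ks_k$ if $\varepsilon_k\to0$ slowly
enough, contrary to Proposition~\ref{prop:dichotomy}.

For general $s$, apply the claim to $s':=s/(1+sD)$. By Lemma~\ref{lem:linear}(d),
$\log Z_{s'}\le\log Z_s+C\log(1+sD)$, and we conclude by \eqref{eq:E-lower}.
\end{proof}

\section{Bounds for the fine energy}\label{sec:fine}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If $0<s\le\min\{1,T-t\}$, then $E(t,s)\ge-C$.
\end{proposition}

\begin{proof}
Fix $s$ and set $y:=-E(\cdot,s)$. By \eqref{eq:J},
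Lemma~\ref{lem:linear}(d) and Corollary~\ref{cor:dissipation},
\[
sy'\ge sD-C\ge e^{y/C_1-1}-C .
\]
If $y(t)$ exceeds a large constant independent of $s$, then $y$ becomes
infinite before the time $t+s/2<T$. This is impossible.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $E(t,s)\le C$ for all $0\le t<T$ and $0\le s\le1$.
\end{proposition}

\begin{proof}
Suppose not. Let $T_k\uparrow T$, and let $(t_k,s_k)$ maximize $E$ on
$[0,T_k]\times[0,1]$. Then $N_k:=E(t_k,s_k)\to\infty$ and $t_k\to T$. Since
$E(t,s)\le J(u_0)+C(1+|\log s|)$, we also have $0<s_k\to0$.

Fix a large $K\ge4$. In this proof, $C$ is independent of $K$, and all
limits are taken as $k\to\infty$ with $K$ fixed. Write
\[
t_k(\theta):=t_k+s_k\theta,\qquad \theta\in I:=(-K,0).
\]

\medskip\noindent\emph{Step 1. A bubble is present at most times.}
By \eqref{eq:J} and Lemma~\ref{lem:linear}(d),
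\begin{equation}\label{eq:E-large}
E(t_k(\theta),s_k)\ge N_k-CK\qquad(\theta\in\overline I).
\end{equation}
By maximality, $J(u(t_k(-K)))-J(u(t_k))\le F(t_k(-K),s_k)-F(t_k,s_k)$. Hence
\begin{equation}\label{eq:window}
\int_Is_kD(t_k(\theta))\,d\theta\le CK .
\end{equation}
By \eqref{eq:E-large} and Proposition~\ref{prop:dichotomy}, case (I) of
Lemma~\ref{lem:one} cannot occur at times in this window.

Choose $\theta_k\in[-2,-1]$ with $s_kD(t_k(\theta_k))\le CK$. After
extraction, $\theta_k\to\theta_*\in I$, and case (II) holds at the times
$t_k(\theta_k)$ with some centers $x_k$. At these times $\ell_k\to-\infty$ and
$Z/Z_{s_k}$ is bounded. Lemma~\ref{lem:linear}(a), (d) then gives, for every $R$,
\begin{equation}\label{eq:low-level}
\sup\Big\{\frac{s_ke^{u^s(x,t_k(\theta))}}{Z_s(t_k(\theta))}:\
|x-x_k|\le R\sqrt{s_k},\ \theta\in\overline I,\ s_k\le s\le Ks_k\Big\}\longrightarrow0 .
\end{equation}

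\medskip\noindent\emph{Step 2. The bubble stays at $x_k$.}
The domains $\Omega_k:=(\Omega-x_k)/\sqrt{s_k}$ eventually contain any given disk.
On $\Omega_k\times I$, set
\[
\begin{aligned}
v_k(y,\theta)&:=u(x_k+\sqrt{s_k}\,y,t_k(\theta))-u^{s_k}(x_k,t_k),\\
\mu_k(y,\theta)&:=s_k\mu(x_k+\sqrt{s_k}\,y,t_k(\theta)),\qquad g_k:=\partial_\theta v_k .
\end{aligned}
\]
Then $g_k-\Delta v_k=\mu_k$ and $\|g_k(\theta)\|_2^2=s_kD(t_k(\theta))$.
By Lemma~\ref{lem:linear}, $v_k(\theta)$ is bounded in $L^2_{\rm loc}$,
uniformly in $\theta$. By \eqref{eq:window}, it is equicontinuous in $\theta$.
After extraction, $v_k(\theta)\rightharpoonup v(\theta)$ weakly in
$L^2_{\rm loc}$, uniformly in $\theta$, where
\[
v\in C(\overline I;L^2_{\rm loc}(\R^2)),\qquad \partial_\theta v\in L^2(\R^2\times I).
\]

By Fatou's lemma, $\liminf\|g_k(\theta)\|_2<\infty$ for almost every $\theta$.
Fix such a $\theta$ and any subsequence on which $\|g_k(\theta)\|_2$ is
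bounded. After a further extraction, case (II) holds at $t_k(\theta)$ with centers
$x_k'$, and $(x_k'-x_k)/\sqrt{s_k}$ tends to a point $\xi$ or to infinity.
In the first case, $\mu_k(\theta)\rightharpoonup8\pi\delta_\xi$. In the
second, $b_k$ is bounded above on the disks $B_{R\sqrt{s_k}}(x_k)$, and
\eqref{eq:low-level} gives $\mu_k(\theta)\to0$ locally uniformly.
Denote the limit by $\nu(\theta)$. Passing to the limit in the equation, we get
\[
-\Delta v(\theta)-\nu(\theta)\in L^2(\R^2).
\]
This relation determines the atomic measure $\nu(\theta)$, which is therefore
independent of the subsequence.

Consequently, for $f\in C_c(\R^2)$ and $A>0$,
\[
\mathbf 1_{\{\|g_k(\theta)\|_2\le A\}}\,\la\mu_k(\theta)-\nu(\theta),f\ra\longrightarrow0
\qquad\text{for a.e. }\theta .
\]
In particular, $\nu$ is measurable. By \eqref{eq:window}, the set where
$\|g_k(\theta)\|_2>A$ has measure at most $CK/A^2$. Dominated convergence yields
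\begin{equation}\label{eq:mu-limit}
\int_I|\la\mu_k(\theta)-\nu(\theta),f\ra|\,d\theta\longrightarrow0 .
\end{equation}
Thus $\partial_\theta v-\Delta v=\nu(\theta)$, and Lemma~\ref{lem:static} shows that
$\nu$ is independent of $\theta$.

After subtracting the logarithmic potential of
$\nu$, the function $v$ solves the heat equation. Hence
$-\Delta v(\theta_*)-\nu$ is smooth. On the other hand, passing to the limit at the times
$\theta_k$ gives $-\Delta v(\theta_*)-8\pi\delta_0\in L^2$. Therefore
$\nu=8\pi\delta_0$.

\medskip\noindent\emph{Step 3. The energy balance.}
Apply Lemma~\ref{lem:increment} with $t'=t_k$, $s=s_k$, $t=t_k(1-K)$ and
$S=Ks_k$. Maximality and \eqref{eq:J} give
\[
F(t,S)=J(u(t))-E(t,S)\ge J(u(t_k))-N_k=F(t_k,s_k).
\]
We write $\varphi_k,\omega_k,Y_k$ for the quantities of that lemma in the
variable $y$, with $\omega_k$ again normalized to have integral one. Then
\begin{equation}\label{eq:balance}
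\tfrac12\|\nabla\varphi_k\|_2^2\le\lambda Y_k+C,\qquad
\|\varphi_k\|_2^2\le CK,\qquad \omega_k\le C/K .
\end{equation}
By \eqref{eq:low-level}, $\omega_k\to0$ locally uniformly. If $P^k_\sigma$
is the Dirichlet heat semigroup of $\Omega_k$, then
\[
\varphi_k=\int_1^KP_\sigma^k\mu_k(1-\sigma)\,d\sigma=\varphi_k'+\varphi_k'',
\]
where $\varphi'_k$ and $\varphi''_k$ are generated by the restrictions of $\mu_k$ to
$B_1$ and to $\Omega_k\setminus B_1$.

The kernel of $P^k_\sigma$ is bounded by
$\Gamma_\sigma$ and converges to it locally uniformly. By \eqref{eq:mu-limit},
\begin{equation}\label{eq:phi-limit}
\varphi_k'\to8\pi\int_1^K\Gamma_\sigma\,d\sigma,\qquad \varphi_k''\to0
\qquad\text{locally uniformly}.
\end{equation}
Moreover, $m_k(\theta):=\int_{\Omega_k\setminus B_1}\mu_k(\theta)$ tends to
$\lambda-8\pi$ in $L^1(I)$.

Set $B:=B_{2\sqrt K}$. Outside $B$,
\[
\varphi_k'\le\lambda\int_1^K\frac{e^{-K/4\sigma}}{4\pi\sigma}\,d\sigma\le C .
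\]
For large $k$, \eqref{eq:phi-limit} thus gives $\varphi_k\le C_0$ on $\partial B$,
with $C_0$ independent of $K$, and $\varphi_k\ge2\log K-1$ on $B_1$. The capacity
of the annulus $B\setminus B_1$ yields
\begin{equation}\label{eq:inside}
\frac12\int_B|\nabla\varphi_k|^2\ge\frac{\pi(2\log K-1-C_0)^2}{\log(2\sqrt K)}\ge8\pi\log K-C .
\end{equation}
Since $\varphi_k\le\frac\lambda{4\pi}\log K$, we have
$\int_Be^{\varphi_k}\omega_k\to0$. Lemma~\ref{lem:moser}, applied to
$(\varphi_k-C_0)_+\mathbf 1_{\Omega_k\setminus B}$, therefore gives
\begin{equation}\label{eq:outside}
\frac12\int_{\Omega_k\setminus B}|\nabla\varphi_k|^2\ge8\pi Y_k-C .
\end{equation}
Combining \eqref{eq:balance}, \eqref{eq:inside} and \eqref{eq:outside}, and
using $\varphi'_k\le C$ outside $B$, we obtain for large $k$
\begin{equation}\label{eq:key}
8\pi\log K\le(\lambda-8\pi)Y_k+C,\qquad
Y_k\le\log\int e^{\varphi_k''}\omega_k+C .
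\end{equation}

\medskip\noindent\emph{Step 4. The remaining mass is too weak.}
Under (H2), \eqref{eq:radial} gives $\varphi_k''(y)\le C\sqrt K/|y|$.
With \eqref{eq:phi-limit}, this shows that $\varphi_k''\to0$ uniformly.
Hence $Y_k\le C$, and \eqref{eq:key} fails for large $K$.

Under (H1), we have $\lambda-8\pi<8\pi$. For any set $X\subset\Omega_k$ of area $\zeta$,
\[
\frac1\zeta\int_X\varphi_k''\le\int_1^Km_k(1-\sigma)
\min\Big\{\frac1\zeta,\frac1{4\pi\sigma}\Big\}d\sigma
\le2\log_+\frac K{1+\zeta}+C
\]
for large $k$, uniformly in $\zeta$. The decreasing rearrangement of
$\varphi_k''$ at $\zeta$ obeys the same bound. Since $\omega_k\le C/K$ and
$\int\omega_k=1$,
\[
\int e^{\varphi_k''}\omega_k\le C+\frac CK\int_0^K\frac{K^2\,d\zeta}{(1+\zeta)^2}\le CK .
\]
Now \eqref{eq:key} gives $(16\pi-\lambda)\log K\le C$, which fails for large $K$.
\end{proof}

\begin{corollary}\label{cor:M}
For $0\le t\le t'<T$,
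\[
M(t)\le C(1+D(t)),\qquad
M(t')\le M(t)\exp\Big(C\int_t^{t'}(1+D)\Big).
\]
\end{corollary}

\begin{proof}
Suppose that $M(t_k)/(1+D(t_k))\to\infty$, and set
$s_k:=[M(t_k)(1+D(t_k))]^{-1/2}$. Then \eqref{eq:slow} holds and
$s_kM(t_k)\to\infty$. Proposition~\ref{prop:dichotomy} gives
$E(t_k,s_k)\to\infty$ along a subsequence, contrary to
Proposition~\ref{prop:upper}. This proves the first inequality.

The second follows from the first, from $M=\lambda e^{\max u}/Z$, and from
\begin{equation}\label{eq:max}
\max u(t')\le\max u(t)+\int_t^{t'}M,\qquad
|(\log Z)'|=\frac1\lambda\Big|\int\mu u_t\Big|\le\Big(\frac{MD}\lambda\Big)^{1/2}.
\qedhere
\end{equation}
\end{proof}

\section{Blow-up rate, concentration, and profile}\label{sec:proofs}

In the next two subsections $T<\infty$. We write $\tau:=T-t$ and
$\tau':=T-t'$, and consider times $t_0\le t\le t'<T$, where
$2(T-t_0)\le\min\{1,T\}$.

\subsection{The type I estimate}

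\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Propositions~\ref{prop:lower} and \ref{prop:upper} and Lemma~\ref{lem:linear}(d),
\[
\int_{t-\tau}^tD=E(t-\tau,\tau)-E(t,\tau)+F(t-\tau,\tau)-F(t,\tau)\le C .
\]
Thus $D\le C/\tau$ at some time in $[t-\tau,t]$. The two inequalities of
Corollary~\ref{cor:M} give $M(t)\le C/\tau$.

We now use \eqref{eq:duhamel} on $[t-\tau,t]$. With \eqref{eq:heat} and
Lemma~\ref{lem:linear}(a), it gives $\|\nabla u(t)\|_\infty\le C/\sqrt\tau$. It also
gives $u^s(t)=u^{\tau+s}(t-\tau)+O(1)$ for $0\le s\le\tau$. By
Lemma~\ref{lem:linear}(d), it follows that
\begin{equation}\label{eq:smooth}
\|u^s(t)-u(t)\|_\infty\le C\qquad(0\le s\le\tau).
\end{equation}
In particular,
\begin{equation}\label{eq:almost-monotone}
u(t')\ge u^{t'-t}(t)\ge u(t)-C,\qquad Z(t')\ge cZ(t).
\end{equation}

Set $y(t'):=\int_t^{t'}M$. By \eqref{eq:max} and \eqref{eq:almost-monotone},
$y'\le CM(t)e^y$. Since $u$ is unbounded, $y(t')\to\infty$ as $t'\to T$.
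Integration over $(t,T)$ gives $1\le CM(t)\tau$.
\end{proof}

\subsection{The space-time profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $x(t)$ be a maximum point of $u(t)$. Theorem~\ref{thm:rate} gives
\begin{equation}\label{eq:height}
u(x(t),t)=\log\frac{Z(t)}\tau+O(1)\longrightarrow\infty .
\end{equation}
By the gradient estimate, after increasing $t_0$,
\begin{equation}\label{eq:core}
\frac{\dist(x(t),\partial\Omega)}{\sqrt\tau}\longrightarrow\infty,\qquad
\int_{B_{\sqrt\tau}(x(t))}\mu(t)\ge c .
\end{equation}

For $t<t'$, set $L:=\log(\tau/\tau')$, and use Lemma~\ref{lem:increment} with
$s=0$ and $S=t'-t$. By \eqref{eq:smooth},
\[
\varphi=u(t')-u(t)+O(1),\qquad Y=\log\frac{Z(t')}{Z(t)}+O(1).
\]
Proposition~\ref{prop:upper} gives $J(u(t'))\le J(u(t))\le F(t,S)+C$. Hence
\begin{equation}\label{eq:balance2}
\tfrac12\|\nabla\varphi\|_2^2\le\lambda Y+C .
\end{equation}

\medskip\noindent\emph{Proof of \textup{(i)}.}
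From \eqref{eq:duhamel},
\[
\varphi\le\int_0^\tau\min\Big\{\frac C{\tau'},\frac\lambda{4\pi\sigma}\Big\}d\sigma
\le\frac\lambda{4\pi}L+C .
\]
By \eqref{eq:height} and the gradient estimate, $\varphi\ge Y+L-C$ on
$B_{\sqrt{\tau'}}(x(t'))$. Thus $Y\le\gamma L+C$, which is the upper bound.

For the lower bound we may assume $\tau\ge2\tau'$, by
\eqref{eq:almost-monotone}. Since $\|\varphi\|_1\le C\tau$, the mean of
$\varphi$ is at most $C$ on some circle about $x(t')$ with radius in
$[\sqrt\tau,2\sqrt\tau]$. Comparing this circle with the circle of radius
$\sqrt{\tau'}$, and using \eqref{eq:balance2}, we get
\[
\frac{2\pi(Y+L-C)_+^2}{L+2\log2}\le\frac12\|\nabla\varphi\|_2^2\le\lambda Y+C .
\]
The ratio $\eta:=Y/L$ is nonnegative and bounded. Therefore
\[
2\pi(1+\eta)^2-\lambda\eta\le C/L .
\]
The left side is a convex polynomial in $\eta$, and its smaller root is the
simple root $\alpha$ in \eqref{eq:exponents}. Hence $\eta\ge\alpha-C/L$,
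which proves (i).

\medskip\noindent\emph{Proof of \textup{(ii)}.}
Let $\tau\ge2\tau'$, so that $\tau/2\le S\le\tau$. For every set $X\subset\Omega$,
\begin{equation}\label{eq:mass-X}
\int_X\mu(t')=\lambda e^{-Y}\int_Xe^\varphi\omega .
\end{equation}
Under (H1), take $X_1:=B_{\sqrt{\tau'}}(x(t'))$ and
$X_2:=\Omega\setminus B_{3\sqrt\tau}(x(t'))$, and let $m_1,m_2$ be their
masses at time $t'$. By \eqref{eq:core}, $m_1\ge c$. Choose cutoffs
$0\le\chi_i\le1$ with disjoint supports, with $\chi_i=1$ on $X_i$ and
$|\Delta\chi_i|\le C/\tau$. Then
\[
\|\nabla(\chi_i\varphi)\|_2^2=\int\chi_i^2|\nabla\varphi|^2-\int\varphi^2\chi_i\Delta\chi_i
\le\int\chi_i^2|\nabla\varphi|^2+C .
\]
Apply Lemma~\ref{lem:moser} to $\chi_1\varphi$ and $\chi_2\varphi$, and add the results.
By \eqref{eq:mass-X} and \eqref{eq:balance2},
\[
2Y+\log m_2\le\frac{\|\nabla\varphi\|_2^2}{16\pi}+C\le\frac\lambda{8\pi}Y+C .
\]
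By (i), $m_2\le C(\tau'/\tau)^\beta$ with $\beta:=\alpha(2-\lambda/8\pi)>0$.

Under (H2), \eqref{eq:radial} gives $\varphi\le C$ for $|x|\ge\sqrt\tau$.
By \eqref{eq:mass-X}, the mass of this region is at most
$Ce^{-Y}\le C(\tau'/\tau)^\beta$, now with $\beta:=\alpha$. Moreover,
$|x(t')|\le C\sqrt{\tau'}$ by \eqref{eq:radial} and \eqref{eq:core}.

In both cases, we let $t$ vary and use that $\Omega$ is bounded. This gives
\begin{equation}\label{eq:tail}
\int_{\Omega\setminus B_r(x(t'))}\mu(t')\le C\Big(\frac{\tau'}{r^2}\Big)^\beta\qquad(r>0).
\end{equation}

If $\tau/2\le\tau'\le\tau$, then $\mu(t')\ge c\mu(t)$ by (i) and
\eqref{eq:almost-monotone}. Thus $B_{\sqrt\tau}(x(t))$ still has mass at least
$c$ at time $t'$, and \eqref{eq:tail} forces $|x(t)-x(t')|\le C\sqrt\tau$.
Summing over dyadic times, we find $x_0$ with
\begin{equation}\label{eq:center}
|x(t)-x_0|\le C\sqrt\tau .
\end{equation}
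By \eqref{eq:core}, $x_0\in\Omega$. Estimate (ii) follows from
\eqref{eq:tail} and \eqref{eq:center}.

\medskip\noindent\emph{Proof of \textup{(iii)}.}
Choose $r_0>0$ with $2r_0^2\le T-t_0$ and $B_{r_0}(x_0)\subset\Omega$. Let
$r:=|x-x_0|$ and $\tau\le r_0^2$. We claim that
\begin{equation}\label{eq:late}
\int_0^{\min\{r^2,r_0^2\}}P_\sigma\mu(t-\sigma)(x)\,d\sigma\le C .
\end{equation}
For $\sigma\le\tau$, the integrand is at most $C/\tau$. For
$\tau\le\sigma\le r^2$, we split $\mu$ along $\partial B_{r/2}(x_0)$. By (ii),
which holds for all times after $t_0$, the integrand is at most
\[
\frac C\sigma e^{-r^2/16\sigma}+\frac C\sigma\Big(\frac\sigma{r^2}\Big)^\beta .
\]
Integration proves \eqref{eq:late}.

If $r\ge r_0$, then \eqref{eq:late} and \eqref{eq:duhamel} from time
$T-r_0^2$ show that $u(x,t)$ is bounded. If $r<r_0$, then $T-\varrho=t-r^2$, and
\eqref{eq:duhamel}, \eqref{eq:smooth} and \eqref{eq:late} give
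$u(x,t)=u(x,T-\varrho)+O(1)$. By \eqref{eq:center}, the point $x$ lies within
$C\sqrt\varrho$ of $x(T-\varrho)$. The gradient estimate and
\eqref{eq:height} at time $T-\varrho$ complete the proof.
\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Let $T=\infty$. By Proposition~\ref{prop:lower} with $s=1$, the energy is
bounded below. Hence $\int_0^\infty D<\infty$. Every time interval of length one
contains a point where $D\le C$, so $M$ is bounded by Corollary~\ref{cor:M}.
Duhamel's formula and the exponential decay of $P_\sigma$ show that $u$ is bounded.

Choose $t_k\to\infty$ with $D(t_k)\to0$. Then $u(t_k)$ is bounded in
$H^2(\Omega)$, and a subsequence converges to a steady state $U$ with
$J(U)\le J(u_0)$. It solves $-\Delta U=\kappa e^U$ with $\kappa=\lambda/\int e^U$.

By Nagasaki and Suzuki \cite{NS}, along Dirichlet solutions of this equation
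with $\kappa\to0$, the mass $\kappa\int e^U$ can accumulate only at $0$, at
integer multiples of $8\pi$, or at infinity. Under (H1), $\int e^U$ is
therefore bounded over all steady states. Thus $J(U)\ge J_*$ for a constant
$J_*(\Omega,\lambda)$, and $J(u_0)<J_*$ excludes global existence. Such data
exist, because $\inf J=-\infty$ for $\lambda>8\pi$. In a disk, the Pohozaev
identity excludes all steady states with $\lambda\ge8\pi$.
\end{proof}

\appendix
\section{Point sources with finite dissipation}

A moving logarithmic singularity has a time derivative that is not square
integrable. The next lemma makes this precise without assuming any
regularity of the motion. Its last step is in the spirit of \cite{B}.

\begin{lemma}\label{lem:static}
Let $I$ be a bounded open interval and $v\in C(I;L^2_{\rm loc}(\R^2))$,
with $g:=\partial_\theta v\in L^2(\R^2\times I)$. Suppose that
$\partial_\theta v-\Delta v=\nu(\theta)$ in distributions, where $\nu$ is
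measurable and, for almost every $\theta$, either $\nu(\theta)=0$ or
$\nu(\theta)=8\pi\delta_{\xi(\theta)}$. Then $\nu$ is almost everywhere constant.
\end{lemma}

\begin{proof}
For $h>0$, let $I_h:=\{\theta\in I:\theta+h\in I\}$. For almost every $\theta\in I_h$,
\[
\nu(\theta+h)-\nu(\theta)=g(\theta+h)-g(\theta)-\Delta\int_\theta^{\theta+h}g(\theta')\,d\theta' .
\]
Set $q_h(\theta):=\|\Gamma_h*(\nu(\theta+h)-\nu(\theta))\|_2^2$. Then
\[
\Big(\int_{I_h}q_h\Big)^{1/2}\le\|g(\cdot+h)-g\|_{L^2(\R^2\times I_h)}
+\|h\Delta\Gamma_h*g\|_{L^2(\R^2\times I)}\longrightarrow0
\]
as $h\to0$. Indeed, translations are continuous in $L^2$, and the Fourier multiplier
$h|\eta|^2e^{-h|\eta|^2}$ is bounded and tends to zero pointwise.

Put $d:=|\xi(\theta+h)-\xi(\theta)|$ if both measures are nonzero,
$d:=\infty$ if exactly one of them is nonzero, and $d:=0$ otherwise. Since
\[
\|\Gamma_h(\cdot-\xi)-\Gamma_h(\cdot-\xi')\|_2^2=\frac{1-e^{-|\xi-\xi'|^2/8h}}{4\pi h},
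\qquad \|\Gamma_h\|_2^2=\frac1{8\pi h},
\]
we have $q_h\ge c\min\{h^{-1},d^2h^{-2}\}$. For $f\in C_c^\infty(\R^2)$, it follows that
\[
|\la\nu(\theta+h)-\nu(\theta),f\ra|\le C_f\min\{1,d\}\le C_f\,h\,(q_h+\sqrt{q_h}).
\]
Hence the difference quotients of $\theta\mapsto\la\nu(\theta),f\ra$ tend to
zero in $L^1$, and this function is constant. A countable dense set of test
functions gives the conclusion.
\end{proof}

\end{document}
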